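\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dH}{\,\mathrm{d}\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\SBV}{\mathrm{SBV}}
\newcommand{\GSBV}{\mathrm{GSBV}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wsto}{\stackrel{*}{\rightharpoonup}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\ghom}{g_{\mathrm{hom}}}
\newcommand{\Ehom}{\mathcal{E}_{\mathrm{hom}}}
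\newcommand{\Eeff}{\mathcal{E}_{\mathrm{eff}}}
\newcommand{\gnuc}{\gamma_{\mathrm{nuc}}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Homogenization of quasistatic cohesive fracture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49J45, 74Q10, 74R10, 74A45}
\keywords{Cohesive fracture, quasistatic evolution, homogenization, irreversibility, free-discontinuity problems, $\Gamma$-convergence.}

\begin{document}

\begin{abstract}
We study the homogenization of globally stable quasistatic evolutions in cohesive fracture, with free crack path and in any dimension. The material is a mixture, not necessarily periodic, of finitely many phases whose cohesive laws are concave and have an activation threshold. We prove that homogenization commutes with evolution for all mixtures if and only if the laws are proportional. For laws which are not proportional, we identify the limit whenever they satisfy an explicit contrast condition, and also whenever the crack opening has no large jumps in time after nucleation. The limit is a cohesive model with an additional internal variable. This variable records the composition of the microscopic crack path, which is selected at nucleation and does not change afterwards.
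\end{abstract}
\maketitle

\section{Introduction}

A crack in a composite is rough on the scale of the heterogeneities, because it bends in order to avoid the tougher constituents. In a static theory this microscopic path is optimized anew for every load. In an evolution this is impossible, since a path which has been created cannot be undone. Consequently, the effective energy computed from equilibrium problems need not govern the growth of cracks. In this paper we determine, for cohesive materials, when it does, and we derive a model which replaces it when it does not.

\textbf{The broader context -- limits of rate-independent systems.}
In the variational theory of fracture \cite{FM,BFM}, and more generally in the theory of energetic solutions \cite{MR}, an evolution is defined by global stability and by an energy balance. It is well known that $\Gamma$-convergence of the energies does not suffice to pass to the limit in these conditions. The usual additional requirement is the existence of mutual recovery sequences \cite{MRS}, which guarantees that limits of stable states are stable. Without it, the limit may obey a different model. This happens, for instance, for one-dimensional damage \cite{BCGS,Bon}.

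\textbf{The setting -- cohesive composites.}
We consider scalar displacements $u$ on a domain $\Omega\subset\R^d$, $d\ge2$, and energies
\begin{equation}\label{intro}
\int_\Omega A_n(x)\nabla u\cdot\nabla u\dd x+\int_{\{\gamma>0\}}\sum_{j=1}^m a_n^j(x,\nu)\,g_j(\gamma)\dd\mathcal H^{d-1}.
\end{equation}
As in \cite{DZ}, the memory $\gamma\ge|[u]|$ is the largest opening reached so far. The crack $\{\gamma>0\}$ is an arbitrary rectifiable set with normal $\nu$. The functions $g_1,\dots,g_m$ are the cohesive laws of the phases. They are concave and nondecreasing, and $g_j(0^+)>0$. The model case is that in which $a^j_n$ is the characteristic function of the $j$-th phase of a mixture with period $\varepsilon_n\to0$.

\textbf{State of the art.}
The static homogenization of \eqref{intro} is well understood. We refer to \cite{BDV} for periodic media, to \cite{CDSZ1,CDSZ2} for general sequences and random media, and to \cite{DT,DD} for laws without threshold. The $\Gamma$-limit has a homogenized matrix $A$ and a surface density $\ghom(x,|[u]|,\nu)$.

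For evolutions, the existing theory concerns brittle materials, that is, constant $g_j$. Existence was proved in \cite{FL,DFT}, and {\sc Giacomini} and {\sc Ponsiglione} \cite{GP} showed that homogenization always commutes with evolution. {\sc Barchiesi} \cite{Bar} observed that this fails for a brittle composite with soft inclusions, whose $\Gamma$-limit is cohesive. In his example, which consists of two loading steps, a zigzag path selected at small opening must be retained at large opening, and this toughens the material. He pointed out the need for effective models which take microscopic irreversibility into account. (The elastic moduli in \cite{Bar} degenerate, so that example is not among the materials studied here.)

For cohesive laws and a free crack path in dimension $d\ge 2$, even the existence of evolutions is recent. It was proved by {\sc Crismale} and {\sc Friedrich} \cite{CF} for a homogeneous isotropic material. They also showed that rough or multiple cracks obstruct the usual passage to the limit in the stability condition, and their proof consists in excluding such cracks. In a composite the cracks are rough by nature. To our knowledge, no homogenization result for these evolutions is available.

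\textbf{The present paper.}
We prove two results.

The first one, Theorem \ref{thm:main}, identifies the limit evolution. Each point $x$ of the limit crack carries a vector $\theta(x)\in[0,\infty)^m$. In the model case, $\theta_j$ is the area of microscopic crack in the $j$-th phase per unit of macroscopic area. The vector is chosen optimally for the opening with which the crack appears at $x$, and it is constant from then on. The cohesive law at $x$ is $s\mapsto\sum_j\theta_j(x)g_j(s)$, while $\ghom$ only governs the creation of new crack. The theorem holds for every load if the laws satisfy the contrast condition (H) below. It holds for arbitrary laws if the opening has no large jumps in time after nucleation. When both conditions fail, we prove compactness and convergence of the energies, but we do not identify the limit.

The second result, Theorem \ref{thm:iff}, needs neither condition. If the laws are proportional, the limit is a quasistatic evolution of the $\Gamma$-limit, whatever the microstructure. Conversely, any two laws which are not proportional can be arranged in a laminate for which this is false. The theorem of \cite{GP} corresponds to constant laws, which are always proportional.

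\textbf{Proof strategy.}
Two techniques are taken from earlier work. From \cite{GP} we take the use of $\Gamma$-limits of energies with a precrack, together with the treatment of boundary conditions. From \cite{CF} we take the order of the argument: a relaxed stability condition yields the energy balance, the balance forces certain nonnegative defect measures to be small, a Gronwall argument in the crack opening propagates this information, and stability is proved last.

In \cite{CF} the Gronwall argument controls the set of lines which meet the approximating crack more than once, and it uses that this crack is almost flat. Here the microscopic crack is not flat, and it may meet a typical line many times. We work instead with the distribution of the microscopic openings above a point of the limit crack, and with the excess of the microscopic area over that of an optimal cut. Truncating the displacement near its lower and near its upper trace produces two cuts inside the microscopic crack. If the excess is small, they must overlap almost entirely, and on the overlap the crack is fully open. This bounds the cost of further opening, with an error proportional to the excess. We then show that an increase of the excess costs more than it saves. Since the excess vanishes at nucleation, it vanishes at all times.

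\textbf{Outline of the paper.}
Section \ref{sec:setting} contains the assumptions and the results. In Section \ref{sec:prel} we collect the static theory. The distribution of microscopic openings is studied in Section \ref{sec:dist}. In Section \ref{sec:proof} we pass to the limit in the evolutions, and in Section \ref{sec:lam} we construct the laminate. Some auxiliary facts are verified in Appendix \ref{sec:app}.

\textbf{Notation.}
We write $\HH=\mathcal H^{d-1}$ and refer to \cite{AFP} for the spaces $\SBV$ and $\GSBV$. The superscript in $\SBV^2$ and $\GSBV^2$ means that $\nabla u\in L^2$ and $\HH(J_u)<\infty$. We set $|[u]|=0$ outside the jump set $J_u$. Relations between rectifiable sets, or between functions on them, hold up to $\HH$-null sets. In a surface integral, $\nu$ is a normal to the domain of integration, and we often omit the arguments $x$ and $\nu$ of the integrand. We write $z_n\wto z$ if $z_n\to z$ in $L^1$ and $\|z_n\|_\infty+\|\nabla z_n\|_2+\HH(J_{z_n})$ is bounded. By Ambrosio's theorem this implies $z\in\SBV^2$ and $\nabla z_n\wto\nabla z$ in $L^2$. Inequalities and positive parts in $\R^m$ are taken componentwise, and $|\cdot|_1$ is the $\ell^1$-norm.

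\section{Setting and main results}\label{sec:setting}

Let $\Omega\subset\Omega'\subset\R^d$ be bounded Lipschitz domains such that $U:=\Omega'\setminus\overline\Omega$ has Lipschitz boundary. The displacement is prescribed on $U$, and cracks lie in $\Omega_*:=\Omega'\cap\overline\Omega$. The load is a function $w\in W^{1,1}(0,T;H^1(\Omega'))$ with
\[
0<M:=\sup\nolimits_{t}\|w(t)\|_\infty<\infty,\qquad R:=2M .
\]
We denote by $V(t)$ the set of $v\in\SBV^2(\Omega')$ with $v=w(t)$ on $U$ and $|v|\le M$.

The cohesive laws $g=(g_1,\dots,g_m)\colon[0,\infty)\to[0,\infty)^m$ are concave and nondecreasing on $(0,\infty)$ and satisfy, for some $q\in(0,1]$,
\begin{equation}\label{laws}
g_j(0)=0,\qquad c_j:=g_j(0^+)>0,\qquad g_j'(s)=O(s^{q-1})\ \text{ as }s\to0 .
\end{equation}
We let $\bar g$ be the continuous function with $\bar g=g$ on $(0,\infty)$ and $\bar g(0)=c:=(c_1,\dots,c_m)$. We fix $L>0$ so large that $\Phi(s):=Ls^q$ satisfies $g_j'\le\Phi'$ a.e.\ on $(0,R)$ for all $j$.

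The microstructure is described by symmetric Borel matrix fields $A_n$ on $\Omega$ and by Borel functions $a_n\colon\Omega_*\times\Sd\to[0,\infty)^m$, even in $\nu$, such that for some $\beta\ge1$
\begin{equation}\label{bounds}
\beta^{-1}\mathrm{Id}\le A_n\le\beta\,\mathrm{Id},\qquad\beta^{-1}\le|a_n|_1\le\beta .
\end{equation}
We set $A_n=\mathrm{Id}$ outside $\Omega$ and $a_n=C_U\beta\,(1,\dots,1)$ outside $\Omega_*$, where $C_U\ge1$ is the geometric constant in \eqref{ext} below.

A \emph{memory} is a Borel function $\gamma\colon\R^d\to[0,R]$ such that $K_\gamma:=\{\gamma>0\}$ is a rectifiable subset of $\Omega_*$ with $\HH(K_\gamma)<\infty$. We define
\[
\langle u,v\rangle_n:=\int_{\Omega'}A_n\nabla u\cdot\nabla v\dd x,\qquad F_n(u):=\langle u,u\rangle_n,\qquad \E_n(u,\gamma):=F_n(u)+\int_{K_\gamma}a_n\cdot g(\gamma)\dH .
\]
As $\E_n$ need not be lower semicontinuous, we allow a small error in the notion of evolution.

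\begin{definition}\label{def:evo}
Let $r\ge0$. An \emph{$r$-evolution for $\E_n$} is a family of functions $u(t)\in V(t)$ and memories $\gamma(t)\ge|[u(t)]|$, $t\in[0,T]$, such that $t\mapsto\nabla u(t)$ is measurable and the following conditions hold.
\begin{itemize}
\item[(a)] \emph{Initial condition}: $\E_n(u(0),\gamma(0))\le\E_n(v,|[v]|)+r$ for all $v\in V(0)$.
\item[(b)] \emph{Irreversibility}: $\gamma(s)\le\gamma(t)$ for $s\le t$.
\item[(c)] \emph{Global stability}: $\E_n(u(t),\gamma(t))\le\E_n(v,\gamma(t)\vee|[v]|)+r$ for all $t$ and all $v\in V(t)$.
\item[(d)] \emph{Energy inequality}: $\E_n(u(t),\gamma(t))\le\E_n(u(0),\gamma(0))+2\int_0^t\langle u,\dot w\rangle_n\dd\tau+r$ for all $t$.
\end{itemize}
If $r=0$ and (d) is an equality, we speak of a \emph{quasistatic evolution}.
\end{definition}

For every $r>0$ the time-incremental scheme produces $r$-evolutions, with a time step independent of $n$, see Appendix \ref{app:discrete}. Our results therefore apply to exact solutions, and also to discrete ones with any relation between the time step and the size of the microstructure. By truncation at $\pm M$, condition (c) is equivalent to
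\begin{equation}\label{stabn}
F_n(u(t))\le F_n(v)+\int_{J_v}a_n\cdot\big(g(|[v]|)-g(\gamma(t))\big)^+\dH+r\quad\text{for all }v\in\SBV^2(\Omega')\text{ with }v=w(t)\text{ on }U.
\end{equation}

We now describe the static limit. We pass once and for all to the subsequence of Lemma \ref{lem:static}, which does not depend on the load. Along it, $A_n$ $G$-converges to a matrix field $A$ (see \cite[Chapter 22]{DM}), and we define $\langle\cdot,\cdot\rangle$ and $F$ accordingly. Let $Q^\nu_\varrho(x)$ be a cube with center $x$, side $\varrho$, and two faces normal to $\nu$, oriented as in \cite{CDSZ1}. For $\alpha\in(0,\infty)^m$ we set
\begin{equation}\label{phi}
\varphi(x,\alpha,\nu):=\limsup_{\varrho\to0}\limsup_{n\to\infty}\frac1{\varrho^{d-1}}\inf_B\int_{\partial^*B\cap Q^\nu_\varrho(x)}\alpha\cdot a_n\dH,
\end{equation}
where $B$ ranges over the sets of finite perimeter which agree with $\{y:(y-x)\cdot\nu\ge0\}$ near $\partial Q_\varrho^\nu(x)$. The function $\varphi$ is nondecreasing and positively $1$-homogeneous in $\alpha$, hence continuous in $\alpha$, and $\varphi\ge\beta^{-1}\min_j\alpha_j$. We let
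\[
\ghom(x,s,\nu):=\varphi(x,g(s),\nu)\ \text{ for }s>0,\qquad\Ehom(u,\gamma):=F(u)+\int_{K_\gamma}\ghom(\gamma)\dH,
\]
and $\ghom(x,0,\nu):=0$. By Lemmas \ref{lem:static} and \ref{lem:precrack}, the functionals $v\mapsto\E_n(v,|[v]|)$ $\Gamma$-converge on $V(t)$ to $v\mapsto\Ehom(v,|[v]|)$. Quasistatic evolutions for $\Ehom$ are defined as in Definition \ref{def:evo}. For periodic and for stationary ergodic media, $A|_\Omega$ and $\varphi$ are independent of $x$ and of the subsequence, see Appendix \ref{app:per}.

\begin{proposition}[Compactness]\label{prop:comp}
Let $(u_n,\gamma_n)$ be $r_n$-evolutions for $\E_n$, with $r_n\to0$. Then there is a subsequence with the following properties. For every $t$ the sequence $(u_n(t))_n$ is precompact in $L^1(\Omega')$. If $u(t)$ is any of its limit points, then
\begin{equation}\label{gamma}
\gamma(t):=\esssup_{s\in[0,t]}|[u(s)]|
\end{equation}
is a memory. Moreover, for every $t$ we have $\nabla u_n(t)\wto\nabla u(t)$ in $L^2$, $F_n(u_n(t))\to F(u(t))$, and
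\begin{equation}\label{balance}
\lim_{n\to\infty}\E_n(u_n(t),\gamma_n(t))=\Ehom(u(0),\gamma(0))+2\int_0^t\langle u,\dot w\rangle\dd\tau\ \ge\ \Ehom(u(t),\gamma(t)).
\end{equation}
\end{proposition}

In \eqref{gamma} we mean the smallest function which is $\HH$-a.e.\ above each $|[u(s)]|$. We call $(u,\gamma)$ a \emph{limit evolution}, and we write $K(t):=K_{\gamma(t)}$ and $K_n(t):=K_{\gamma_n(t)}$. The \emph{opening at nucleation} $\gnuc\colon K(T)\to[0,R]$ is the largest Borel function such that $\gnuc\le\gamma(t)$ on $K(t)$ for every $t$.

\begin{definition}[Effective model]\label{def:eff}
An \emph{effective evolution} consists of functions $u(t)\in V(t)$, memories $\gamma(t)\ge|[u(t)]|$, and a time-independent Borel function $\theta\colon K(T)\to[0,\infty)^m$ with
\begin{equation}\label{Theta}
\alpha\cdot\theta(x)\ge\varphi(x,\alpha,\nu(x))\quad\text{for all }\alpha\in(0,\infty)^m,
\end{equation}
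such that the following conditions hold for $\Eeff(t):=F(u(t))+\int_{K(t)}\theta\cdot g(\gamma(t))\dH$.
\begin{itemize}
\item[(a)] \emph{Initial condition}: $\Eeff(0)\le\Ehom(v,|[v]|)$ for all $v\in V(0)$.
\item[(b)] \emph{Irreversibility}: $\gamma(s)\le\gamma(t)$ for $s\le t$.
\item[(c)] \emph{Global stability}: for all $t$ and all $v\in V(t)$,
\begin{equation}\label{stabeff}
F(u(t))\le F(v)+\int_{J_v\cap K(t)}\theta\cdot\big(g(|[v]|)-g(\gamma(t))\big)^+\dH+\int_{J_v\setminus K(t)}\ghom(|[v]|)\dH .
\end{equation}
\item[(d)] \emph{Energy balance}: $\Eeff(t)=\Eeff(0)+2\int_0^t\langle u,\dot w\rangle\dd\tau$ for all $t$.
\end{itemize}
\end{definition}

Thus a competitor must use the existing $\theta$ on the existing crack, whereas it may choose the best microscopic path elsewhere. We now state the main results.

\begin{theorem}[Homogenization]\label{thm:main}
There is $\bar s>0$, depending only on $g$ and $R$, with the following property. Let $(u,\gamma)$ be a limit evolution, and assume one of the following two conditions.
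\begin{itemize}
\item[(H)] For every $s\in[0,R]$,
\[
\int_0^R\max_j\frac{g_j'(y)}{\bar g_j(s)}\dd y<\min_j\frac{g_j(R)}{\bar g_j(s)} .
\]
\item[(J)] For suitable representatives of the functions $\gamma(t)$ and for $\HH$-a.e.\ $x$, the function $\gamma(\cdot,x)$ is nondecreasing, and its restriction to the interval where it is positive has no jump larger than $\bar s$.
\end{itemize}
Then there is $\theta$ such that $(u,\gamma,\theta)$ is an effective evolution. For every $t\in[0,T]$ we have, as measures on $\overline\Omega$,
\begin{equation}\label{measconv}
a_n\HH\res K_n(t)\wsto\theta\,\HH\res K(t),\qquad a_n\cdot g(\gamma_n(t))\,\HH\res K_n(t)\wsto\theta\cdot g(\gamma(t))\,\HH\res K(t).
\end{equation}
Moreover, $\theta$ is optimal for the opening at nucleation:
\begin{equation}\label{nuc}
\theta\cdot\bar g(\gnuc)=\varphi(\cdot,\bar g(\gnuc),\nu)\quad\text{on }K(T).
\end{equation}
\end{theorem}

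\begin{theorem}[Commutation]\label{thm:iff}
\leavevmode
\begin{itemize}
\item[(i)] If $g_1,\dots,g_m$ are proportional, every limit evolution is a quasistatic evolution for $\Ehom$.
\item[(ii)] Let $g_1,g_2$ be any two laws as above which are not proportional. Then there are a box $\Omega$, a load $w$, and a periodic laminate of these two phases, with constant $A_n$, such that every limit evolution $(u,\gamma)$ satisfies
\begin{equation}\label{strict}
\Ehom(u(T),\gamma(T))<\Ehom(u(0),\gamma(0))+2\int_0^T\langle u,\dot w\rangle\dd\tau .
\end{equation}
Moreover, $u$ is not the displacement of any quasistatic evolution for $\Ehom$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:H}
(i) Condition (H) does not involve the geometry of the mixture, and it is unchanged if each $g_j$ is multiplied by its own positive constant. It holds for proportional laws, because $c_j>0$. It holds if $\sum_j(g_j(R)/c_j-1)<1$, since then its left-hand side is less than $1$. It also holds if $g_j=c_j(1+\lambda_jh)$ on $(0,\infty)$, with a common profile $h$ satisfying $h(0^+)=0$, and $(\max_j\lambda_j-\min_j\lambda_j)h(R)<1$.

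(ii) If $\varphi$ is differentiable in $\alpha$, then \eqref{Theta} and \eqref{nuc} give $\theta=\nabla_\alpha\varphi(\cdot,\bar g(\gnuc),\nu)$. In this case the additional internal variable is just the number $\gnuc$.

(iii) For $m=1$ and a constant sequence, Theorem \ref{thm:iff}(i) gives the existence of quasistatic evolutions for the relaxation of any heterogeneous and anisotropic density $a(x,\nu)g(s)$. The homogeneous isotropic case is due to \cite{CF}.

(iv) If both (H) and (J) fail, we expect that a sudden opening may create a second microscopic crack, so that $\theta$ changes. We do not know the effective model in that situation.
\end{remark}

\section{Preliminaries}\label{sec:prel}

\subsection{The static limit}
We call a sequence of Borel functions $b_n\colon\R^d\times(0,\infty)\times\Sd\to(0,\infty)$ \emph{admissible} if they are even in $\nu$, nondecreasing in $s$, have a modulus of continuity in $s$ independent of $(n,x,\nu)$, and satisfy $C^{-1}\le b_n\le C(1+s)$. We set
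\begin{equation}\label{cell}
b(x,s,\nu):=\limsup_{\varrho\to0}\limsup_{n\to\infty}\frac1{\varrho^{d-1}}\inf_z\int_{J_z}b_n(|[z]|)\dH,
\end{equation}
where $z\in\SBV^2(Q^\nu_\varrho(x))$ satisfies $\nabla z=0$ and equals $s\chi_{\{(y-x)\cdot\nu\ge0\}}$ near the boundary. Multiplying competitors by a constant shows that $b$ is nondecreasing in $s$. We use the following case of \cite[Theorems 3.5, 3.8, and 3.9]{CDSZ1}.

\begin{theorem}\label{thm:CDSZ}
Let $A_n$ $G$-converge to $A$ and let $(b_n)_n$ be admissible. There is a subsequence such that, along it and along any further subsequence, the function \eqref{cell} is Borel and even in $\nu$, and for all $\kappa>0$ and all open $O\subset\Omega'$ the functionals
\[
\kappa\int_OA_n\nabla z\cdot\nabla z\dd x+\int_{J_z\cap O}b_n(|[z]|)\dH,\qquad z\in\GSBV^2(O),
\]
$\Gamma$-converge, with respect to convergence in measure, to the functional defined in the same way by $A$ and $b$.
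\end{theorem}

Indeed, Theorems 3.5 and 3.9 of \cite{CDSZ1} provide a subsequence for which replacing $\limsup_n$ by $\liminf_n$ does not change \eqref{cell} at $(x,|[z](x)|,\nu_z(x))$, for every $z$ and $\HH$-a.e.\ $x\in J_z$. This property passes to subsequences and does not involve the bulk energy. The bulk cell formula gives $\kappa A\xi\cdot\xi$ by $G$-convergence, so Theorem 3.8 of \cite{CDSZ1} applies for every $\kappa$.

Letting $\kappa\to\infty$ and $\kappa\to0$, we see that the two terms are lower semicontinuous separately: if $z_n\wto z$, possibly along a subsequence, then
\begin{equation}\label{sep}
\int_OA\nabla z\cdot\nabla z\dd x\le\liminf_n\int_OA_n\nabla z_n\cdot\nabla z_n\dd x,\qquad\int_{J_z\cap O}b(|[z]|)\dH\le\liminf_n\int_{J_{z_n}\cap O}b_n(|[z_n]|)\dH .
\end{equation}

\begin{lemma}\label{lem:static}
Along a subsequence, $A_n$ $G$-converges and Theorem \ref{thm:CDSZ} holds for $b_n=a_n\cdot g$ with $b=\ghom$. Moreover, if $z_n\wto z$, $O\subset\Omega'$ is open, and $\alpha\in(0,\infty)^m$, then
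\begin{align}
\int_{J_z\cap O}\varphi(\alpha)\dH&\le\liminf_n\int_{J_{z_n}\cap O}\alpha\cdot a_n\dH,\label{lsc1}\\
\int_{J_z\cap O}\varphi(\alpha)\,|[z]|\dH&\le\liminf_n\int_{J_{z_n}\cap O}\alpha\cdot a_n\,|[z_n]|\dH .\label{lsc2}
\end{align}
\end{lemma}

\begin{proof}
Let $f\colon(0,\infty)\to(0,\infty)^m$ be concave and nondecreasing with $f_j(0^+)>0$. Then $b_n=a_n\cdot f$ is admissible. In \eqref{cell} we may assume $0\le z\le s$. Then $f(|[z]|)\ge|[z]|f(s)/s$, and the coarea formula gives
\[
\int_{J_z}a_n\cdot f(|[z]|)\dH\ge\frac1s\int_0^s\int_{\partial^*\{z>y\}\cap Q^\nu_\varrho(x)}a_n\cdot f(s)\dH\dd y .
\]
Hence it suffices to consider $z=s\chi_B$, and $b(x,s,\nu)=\varphi(x,f(s),\nu)$. By a diagonal argument we apply Theorem \ref{thm:CDSZ} to $f=g$, $f\equiv\alpha$, and $f(s)=(h+s)\alpha$, for all rational $\alpha$ and $h>0$. Now \eqref{lsc1} and \eqref{lsc2} follow from \eqref{sep}, by letting $h\to0$ and by using the continuity in $\alpha$.
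\end{proof}

\subsection{Energies with precrack}
The next lemma follows the approach of \cite{GP}. For a homogeneous cohesive material, see \cite[Section 3]{CF}.

\begin{lemma}\label{lem:precrack}
Let $\gamma_n$ be memories and $b_n(x,s,\nu):=a_n(x,\nu)\cdot(g(s)-g(\gamma_n(x)))^+$. Along a subsequence there is a Borel function $b$, even in $\nu$ and nondecreasing in $s$, with $0\le b\le\ghom$, such that the following holds.
\begin{itemize}
\item[(i)] The second inequality in \eqref{sep} is valid.
\item[(ii)] If $\tilde w\in H^1(\Omega')$ and $v\in\SBV^2(\Omega')\cap L^\infty(\Omega')$ agree on $U$, there are $v_n\in\SBV^2(\Omega')$ with $v_n=\tilde w$ on $U$, $v_n\to v$ in $L^1$, and
\[
\limsup_n\Big(F_n(v_n)+\int_{J_{v_n}}b_n(|[v_n]|)\dH\Big)\le F(v)+\int_{J_v}b(|[v]|)\dH .
\]
\end{itemize}
\end{lemma}

\begin{proof}
For $h\in\{1,\frac12,\frac13,\dots\}$ the sequence $b_n+h$ is admissible. Let $b^h$ be its limit along a common subsequence, and set $b:=\inf_hb^h=\lim_{h\to0}b^h$ for $s>0$ and $b:=0$ for $s=0$. Since $b_n+h\le(1+Ch)\,a_n\cdot g$, we have $b\le\ghom$. Item (i) follows from \eqref{sep} for $b^h$, because $\HH(J_{z_n})$ is bounded.

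To prove (ii), let $\hat g:=|g|_1$, which is nondecreasing and subadditive. Reflections across the Lipschitz boundary of $U$ and a partition of unity extend any bounded $z\in\SBV^2(U)$ to a function $Pz\in\SBV^2(\Omega')$ without jump on $\partial U$, such that
\begin{equation}\label{ext}
\|Pz\|_2+\|\nabla Pz\|_2\le C_U\big(\|z\|_2+\|\nabla z\|_2\big),\qquad\int_{J_{Pz}}\hat g(|[Pz]|)\dH\le C_U\int_{J_z}\hat g(|[z]|)\dH,
\end{equation}
where $C_U$ depends only on $U$. Fix $h$ and let $\tilde v_n$ be a recovery sequence for $v$ in Theorem \ref{thm:CDSZ}, for $b_n+h$, $\kappa=1$, and $O=\Omega'$. By truncation we may assume $\tilde v_n\wto v$. By \eqref{sep}, the bulk energy in $\Omega$, the bulk energy in $U$, and the surface energy converge separately. As $A_n=A=\mathrm{Id}$ in $U$, the functions $z_n:=(\tilde v_n-\tilde w)|_U$ satisfy $\|z_n\|_2+\|\nabla z_n\|_2\to0$.

We set $v_n:=\tilde v_n-Pz_n$. Then $v_n=\tilde w$ on $U$ and $F_n(v_n)-F_n(\tilde v_n)\to0$. We have $b_n(s+s')\le b_n(s)+\beta\hat g(s')$ on $\Omega_*$ and $b_n=C_U\beta\hat g$ on $U$. Therefore \eqref{ext} gives
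\[
\int_{J_{v_n}}b_n(|[v_n]|)\dH\le\int_{J_{\tilde v_n}\cap\Omega_*}b_n(|[\tilde v_n]|)\dH+C_U\beta\int_{J_{\tilde v_n}\cap U}\hat g(|[\tilde v_n]|)\dH=\int_{J_{\tilde v_n}}b_n(|[\tilde v_n]|)\dH .
\]
This proves (ii) with $b^h$ in place of $b$. We conclude by dominated convergence and a diagonal argument.
\end{proof}

\section{The distribution of microscopic openings}\label{sec:dist}

In this section time plays no role. Let $\gamma_n$ be memories with $K_n:=K_{\gamma_n}$ and $\sup_n\HH(K_n)<\infty$. We define $[0,\infty)^m$-valued measures $\Pi_n$ on $\overline\Omega\times[0,R]$ by
\begin{equation}\label{Pi}
\int\chi\dd\Pi_n:=\int_{K_n}\chi(x,\gamma_n(x))\,a_n\dH,
\end{equation}
and we assume that $\Pi_n\wsto\Pi$. Let $K\subset\Omega_*$ be rectifiable, with $\HH(K)<\infty$ and normal $\nu$. By disintegration we write
\[
\Pi=(\HH\res K)\otimes\pi_x+\Pi^s,
\]
where the first marginal of $\Pi^s$ is singular with respect to $\HH\res K$, and each $\pi_x$ is a finite $[0,\infty)^m$-valued measure on $[0,R]$. We define the densities of microscopic area and of dissipated energy, and the \emph{excess}, by
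\begin{equation}\label{dens}
\theta(x):=\pi_x([0,R]),\qquad\psi(x):=\int\bar g\cdot\mathrm d\pi_x,\qquad X(x,\alpha):=\alpha\cdot\theta(x)-\varphi(x,\alpha,\nu(x)).
\end{equation}
We say that $z$ is \emph{attainable} if $J_z\subset K$ and, along some subsequence, $z_n\wto z$ with $|z_n|\le M$ and $|[z_n]|\le\gamma_n$. Finally, we set $\kappa_0:=\min_jc_j/g_j(R)\in(0,1]$.

\begin{proposition}\label{prop:dist}
Let $\gamma$ be the supremum of $|[z]|$ over countably many attainable functions $z$. At $\HH$-a.e.\ point $x\in K$ with $\gamma(x)>0$, the following holds for all $\alpha\in(0,\infty)^m$.
\begin{itemize}
\item[(i)] $\int\omega\dd(\alpha\cdot\pi_x)\ge\omega(\gamma)\varphi(\alpha)$ for every continuous, concave, nondecreasing $\omega\colon[0,R]\to[0,\infty)$. In particular, $X(\alpha)\ge0$.
\item[(ii)] $\psi\ge\ghom(\gamma)+\kappa_0X(g(\gamma))$.
\item[(iii)] $\alpha\cdot\pi_x([0,\gamma))\le2X(\alpha)$.
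\item[(iv)] If Lemma \ref{lem:precrack} holds for $(\gamma_n)_n$ with the function $b$, then for all $\zeta\in[0,R]$
\[
b(x,\zeta,\nu)\le\theta\cdot\big(g(\zeta)-g(\gamma)\big)^++\big|\pi_x([0,\gamma))\big|_1\,\big(\Phi(\zeta)-\Phi(\gamma)\big)^+ .
\]
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: Localization and truncation.}
Let $\chi\colon[0,R]\to[0,\infty)^m$ be bounded and upper semicontinuous, and let $f\ge0$ be a Borel function on a Borel set $J\subset K$. We shall use the implication
\begin{equation}\label{loc}
\int_{J\cap O}f\dH\le\limsup_n\int_{K_n\cap O}a_n\cdot\chi(\gamma_n)\dH\ \text{ for all open }O\subset\Omega'\quad\Longrightarrow\quad f\le\int\chi\cdot\mathrm d\pi_x\ \text{ on }J.
\end{equation}
Indeed, the upper limit is at most $\int_{\overline O\times[0,R]}\chi\cdot\mathrm d\Pi$. Letting $O$ decrease to a compact set we obtain an inequality between measures, and then we take densities.

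For $l<l'$ let $T_{l,l'}\colon\R\to[0,1]$ be the continuous function which is $0$ below $l$, $1$ above $l'$, and affine in between. Fix one of the given functions $z$, a corresponding sequence $z_n$, and rational numbers $l<l'$. We set
\[
\eta:=l'-l,\qquad J:=\{x\in J_z:z^+\wedge z^-<l,\ z^+\vee z^->l'\},\qquad y_n:=T_{l,l'}(z_n),\qquad y:=T_{l,l'}(z).
\]
Then $y_n\wto y$, $|[y]|=1$ on $J$, and $|[y_n]|\le(\gamma_n/\eta)\wedge1$. There are countably many choices of $(z,l,l')$, and $\HH$-a.e.\ $x$ with $\gamma(x)>0$ belongs to sets $J$ for which $\eta<\gamma(x)$ is arbitrarily close to $\gamma(x)$. We may therefore prove estimates on $J$ and then let $\eta\uparrow\gamma(x)$. By continuity it suffices to treat rational $\alpha$.

\emph{Step 2: Proof of (i) and (ii).}
We apply \eqref{lsc2} to $y_n$ and use \eqref{loc}. As $\eta\uparrow\gamma$, this gives
\begin{equation}\label{ramp}
\varphi(\alpha)\le\int\Big(\frac s\gamma\wedge1\Big)\dd(\alpha\cdot\pi_x)(s).
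\end{equation}
Item (i) follows since $\omega(s)\ge\omega(\gamma)(\frac s\gamma\wedge1)$. By concavity and monotonicity we also have
\[
\bar g_j(s)\ge g_j(\gamma)\Big(\kappa_0+(1-\kappa_0)\Big(\frac s\gamma\wedge1\Big)\Big).
\]
Integrating and using \eqref{ramp} with $\alpha=g(\gamma)$, we obtain (ii).

\emph{Step 3: Proof of (iii).}
For rational $h\in(0,\eta/2)$ let $y_n':=T_{l,l+h}(z_n)$ and $y_n'':=T_{l'-h,l'}(z_n)$. The limits of both sequences jump on $J$. Both $J_{y_n'}$ and $J_{y_n''}$ are contained in $K_n$. On their intersection, one trace of $z_n$ is below $l+h$ and the other one is above $l'-h$, so that $\gamma_n\ge\eta-2h$. Thus
\[
\chi_{J_{y'_n}}+\chi_{J_{y''_n}}\le1+\chi_{[\eta-2h,R]}(\gamma_n)\quad\text{on }K_n .
\]
By \eqref{lsc1} and \eqref{loc} we get on $J$
\[
2\varphi(\alpha)\le\alpha\cdot\theta+\alpha\cdot\pi_x([\eta-2h,R])=2\alpha\cdot\theta-\alpha\cdot\pi_x([0,\eta-2h)).
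\]
Letting $h\to0$ and $\eta\uparrow\gamma$ proves (iii).

\emph{Step 4: Proof of (iv).}
For rational $\zeta\in(0,R]$ we apply Lemma \ref{lem:precrack}(i) to $\zeta y_n$ and use \eqref{loc}. As $\eta\uparrow\gamma$, we obtain
\[
b(x,\zeta,\nu)\le\int\Big(\bar g\Big(\zeta\Big(\frac s\gamma\wedge1\Big)\Big)-\bar g(s)\Big)^+\cdot\mathrm d\pi_x(s).
\]
The same argument applies to $\zeta=R$. Since $b$ is monotone and the right-hand side is continuous in $\zeta$, the inequality holds for all $\zeta\in[0,R]$. If $\zeta\le\gamma$, the integrand vanishes. If $\zeta>\gamma$, it is at most $g(\zeta)-g(\gamma)$ for $s\ge\gamma$. For $s<\gamma$, each of its components is at most
\[
\Phi(\zeta s/\gamma)-\Phi(s)=(s/\gamma)^q\big(\Phi(\zeta)-\Phi(\gamma)\big)\le\Phi(\zeta)-\Phi(\gamma).
\]
This proves (iv).
\end{proof}

\section{Proof of the homogenization result}\label{sec:proof}

In Subsection \ref{sub:comp} we prove Proposition \ref{prop:comp} and a localized form of the energy balance. Conditions (H) and (J) are not used there. In Subsection \ref{sub:main} we deduce the main theorem from a pointwise description of the microscopic crack, whose proof is postponed to Subsection \ref{sub:local}.

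\subsection{Compactness and energy balance}\label{sub:comp}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
\emph{Step 1: Uniform bounds.}
Testing \eqref{stabn} with $w(t)$ gives $F_n(u_n(t))\le C$. By (a) and (d) the total energy is bounded, and so is $\HH(K_n(T))$. Hence every subsequence of $(u_n(t))_n$ has a further subsequence converging in the sense of $\wto$.

Let $s<t$ and $v:=u_n(s)+w(t)-w(s)$. The function $\frac12(u_n(t)+v)$ has opening at most $\gamma_n(t)$. Using it in \eqref{stabn}, we obtain from the parallelogram identity
\[
\tfrac12F_n(u_n(t)-v)\le F_n(v)-F_n(u_n(t))+2r_n .
\]
Consequently, with $Y_n(t):=C'\int_0^t\|\nabla\dot w\|_2\dd\tau-F_n(u_n(t))$ for a large constant $C'$,
\begin{equation}\label{time}
\|\nabla u_n(t)-\nabla u_n(s)\|_2^2\le C\big(Y_n(t)-Y_n(s)+r_n\big)\quad\text{for }s<t .
\end{equation}

\emph{Step 2: Choice of the subsequence.}
By \eqref{time}, $Y_n$ differs by at most $r_n$ from a nondecreasing function. By Helly's theorem we may assume that $Y_n$ converges pointwise to a nondecreasing function $Y$. In particular, $W(t):=\lim_nF_n(u_n(t))$ exists for all $t$.

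Let $\Pi_n(t)$ be defined by \eqref{Pi} for $\gamma_n(t)$. If $\chi_1,\chi_2$ are continuous and nonnegative and $\chi_2$ is nondecreasing, then $\int\chi_1(x)\chi_2(s)\dd\Pi_n(t)$ is nondecreasing in $t$. Countably many such products span a dense subspace of $C(\overline\Omega\times[0,R])$. By Helly's theorem again, we may assume that $\Pi_n(t)\wsto\Pi(t)$ for all $t$. Hence
\[
a_n\HH\res K_n(t)\wsto\lambda(t),\qquad a_n\cdot g(\gamma_n(t))\,\HH\res K_n(t)\wsto\mu(t),
\]
where $\lambda(t)$ and $\mu(t)$ are nondecreasing in $t$ and $|\lambda(t)|_1\le C\mu(t)$. We set $S(t):=\mu(t)(\overline\Omega)$ and $E(t):=W(t)+S(t)=\lim_n\E_n(u_n(t),\gamma_n(t))$.

Let $\D\subset[0,T]$ be a countable dense set containing $0$, $T$, and the discontinuity points of $Y$ and $S$. We extract a last subsequence such that, for $t\in\D$, Lemma \ref{lem:precrack} holds for $\gamma_n(t)$ with a function $b_t$, and $\nabla u_n(t)$ and $A_n\nabla u_n(t)$ converge weakly in $L^2$. By \eqref{time}, these two sequences then converge weakly for every $t$, and their limits are continuous in $L^2$ at every $t\notin\D$. We denote the second limit by $\sigma(t)$. From now on $u(t)$ is any limit point of $(u_n(t))_n$, so that the first limit is $\nabla u(t)$.

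\emph{Step 3: The limit crack.}
By Ambrosio's theorem, $\HH(J_{u(s)}\cap O)\le\limsup_n\HH(K_n(T)\cap O)\le C\mu(T)(\overline O)$ for all open $O$. Thus $\HH\res J_{u(s)}\le C\mu(T)$ for all $s$, and countable unions of the sets $J_{u(s)}$ have uniformly bounded measure. Let $K$ be such a union with maximal measure. Then $J_{u(s)}\subset K$ for all $s$. It follows that the supremum in \eqref{gamma} is attained on countably many times, that $\gamma(t)$ is a memory, and that $K=K(T)$.

For $s\le t$ the function $u(s)$ is attainable for $(\gamma_n(t))_n$. Hence Proposition \ref{prop:dist} applies to $\gamma(t)$. We denote the corresponding objects by $\pi_{t,x}$, $\theta_t$, and $\psi_t$. Note that $\theta_t$ and $\psi_t$ are the densities of $\lambda(t)$ and $\mu(t)$ with respect to $\HH\res K$. In particular,
\begin{equation}\label{lower}
\mu(t)\ge\psi_t\,\HH\res K\ge\ghom(\gamma(t))\,\HH\res K .
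\end{equation}

\emph{Step 4: Relaxed stability and convergence of the power.}
For $t\in\D$, \eqref{stabn} and Lemma \ref{lem:precrack}(ii) give
\begin{equation}\label{relaxed}
W(t)\le F(v)+\int_{J_v}b_t(|[v]|)\dH\quad\text{for all bounded }v\in\SBV^2(\Omega')\text{ with }v=w(t)\text{ on }U .
\end{equation}
By Proposition \ref{prop:dist}(iv), the integral vanishes if $|[v]|\le\gamma(t)$. Taking $v=u(t)$ we find $W(t)\le F(u(t))$ for $t\in\D$. For $t\notin\D$ we get the same inequality by testing at times $t'\in\D$, $t'\downarrow t$, with $u(t)+w(t')-w(t)$. Together with \eqref{sep}, this shows that $W(t)=F(u(t))$ for all $t$.

For bounded $\phi\in H^1(\Omega')$ and $h\in\R$, we apply \eqref{sep} to $u_n(t)+h\phi$ and obtain
\[
F(u(t)+h\phi)\le F(u(t))+2h\int_{\Omega'}\sigma(t)\cdot\nabla\phi\dd x+Ch^2 .
\]
Hence $\int\sigma(t)\cdot\nabla\phi\dd x=\langle u(t),\phi\rangle$, and by density this holds for all $\phi\in H^1(\Omega')$. By (d) and dominated convergence,
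\begin{equation}\label{upperE}
E(t)\le E(0)+2\int_0^t\langle u,\dot w\rangle\dd\tau .
\end{equation}
Next, we use (a) and Lemma \ref{lem:precrack}(ii) with $\gamma_n=0$, truncating the recovery sequence at $\pm M$. This gives the first statement in
\begin{equation}\label{initial}
E(0)\le\Ehom(v,|[v]|)\ \text{ for all }v\in V(0),\qquad\mu(0)=\ghom(\gamma(0))\,\HH\res K .
\end{equation}
The second one follows by taking $v=u(0)$ and using \eqref{lower}.

\emph{Step 5: Localized energy balance.}
We choose an increasing sequence of finite subsets of $\D$ which contain $0$ and $T$ and whose union is $\D$. For one of these partitions, $0=t_0<\dots<t_N=T$, we define for $1\le i\le N$ the defect measures
\begin{equation}\label{defect}
\delta_i:=\mu(t_i)-\mu(t_{i-1})-b_{t_{i-1}}(|[u(t_i)]|)\,\HH\res K .
\end{equation}
They are nonnegative. This follows from Lemma \ref{lem:precrack}(i), because
\[
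a_n\cdot\big(g(|[u_n(t_i)]|)-g(\gamma_n(t_{i-1}))\big)^+\le a_n\cdot g(\gamma_n(t_i))-a_n\cdot g(\gamma_n(t_{i-1})).
\]
We test \eqref{relaxed} at time $t_{i-1}$ with $v_i:=u(t_i)-w(t_i)+w(t_{i-1})$. For every node $t$, summation gives
\begin{equation}\label{sumdefect}
0\le\sum_{t_i\le t}\delta_i(\overline\Omega)\le E(t)-E(0)-\sum_{t_i\le t}\big(F(u(t_i))-F(v_i)\big).
\end{equation}
The map $t\mapsto\nabla u(t)$ is bounded, and continuous outside a countable set, and $w$ is absolutely continuous. Therefore, as the partition is refined,
\begin{equation}\label{riemann}
\sum_{t_i\le t}\big(F(u(t_i))-F(v_i)\big)=\sum_{t_i\le t}\Big(2\int_{t_{i-1}}^{t_i}\langle u(t_i),\dot w\rangle\dd\tau-F\big(w(t_i)-w(t_{i-1})\big)\Big)\longrightarrow2\int_0^t\langle u,\dot w\rangle\dd\tau .
\end{equation}
Comparing with \eqref{upperE}, we conclude that
\begin{equation}\label{small}
\sum\nolimits_{i=1}^N\delta_i(\overline\Omega)\longrightarrow0
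\end{equation}
and that \eqref{upperE} is an equality for $t\in\D$. Since $E$ is continuous outside $\D$, equality holds for all $t$. In view of \eqref{lower} and \eqref{initial}, this proves \eqref{balance}.
\end{proof}

We record a consequence. For a node $t$, the measure $\mu(t)-\sum_{t_i\le t}\delta_i$ is absolutely continuous with respect to $\HH\res K(t)$, by \eqref{initial} and \eqref{defect}. Thus \eqref{small} and $|\lambda(t)|_1\le C\mu(t)$ give
\begin{equation}\label{conc}
\mu(t)=\psi_t\,\HH\res K(t),\qquad\lambda(t)=\theta_t\,\HH\res K(t)\qquad\text{for }t\in\D .
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:main}
We keep the above notation, and for $x\in K$ we set
\[
\theta(x):=\theta_T(x),\qquad\gamma_*(x):=\inf\{\gamma(t,x):t\in\D,\ \gamma(t,x)>0\}.
\]

\begin{proposition}\label{prop:local}
Assume {\rm(H)} or {\rm(J)}. Then $\theta\cdot\bar g(\gamma_*)=\varphi(\bar g(\gamma_*))$ on $K$, and for every $t\in\D$
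\[
\theta_t=\theta,\qquad\pi_{t,x}\big([0,\gamma(t,x))\big)=0,\qquad\psi_t=\theta\cdot g(\gamma(t))\qquad\text{on }K(t).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: Times in $\D$.}
Condition \eqref{Theta} is contained in Proposition \ref{prop:dist}(i). For $t\in\D$, \eqref{measconv} follows from \eqref{conc} and Proposition \ref{prop:local}. By Propositions \ref{prop:dist}(iv) and \ref{prop:local}, we have $b_t(\zeta)\le\theta\cdot(g(\zeta)-g(\gamma(t)))^+$ on $K(t)$ for all $\zeta\le R$. Elsewhere we use $b_t\le\ghom$. Thus \eqref{relaxed} implies \eqref{stabeff} for every bounded $v\in\SBV^2(\Omega')$ with $v=w(t)$ on $U$ and $|[v]|\le R$.

\emph{Step 2: The remaining times.}
Let $t\notin\D$ and $t'<t<t''$ with $t',t''\in\D$. By Step 1,
\[
\int_K\theta\cdot\big(g(\gamma(t''))-g(\gamma(t'))\big)\dH=S(t'')-S(t')\longrightarrow0\quad\text{as }t',t''\to t .
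\]
Since $\theta\cdot c\ge\varphi(c)\ge\beta^{-1}\min_jc_j$, also $\HH(K(t'')\setminus K(t'))\to0$. By monotonicity in time, \eqref{measconv} follows at $t$. Given $v\in V(t)$, we write \eqref{stabeff} at time $t'$ for $v+w(t')-w(t)$ and let $t'\uparrow t$. The continuity of $W$ at $t$ and dominated convergence give \eqref{stabeff} at $t$.

\emph{Step 3: Conclusion.}
By \eqref{measconv} we have $\Eeff(t)=E(t)$ for all $t$. Hence conditions (a) and (d) of Definition \ref{def:eff} follow from \eqref{initial} and \eqref{balance}, and (b) holds by \eqref{gamma}. By Step 2, for $t\notin\D$ the set $K(t)$ is the union of the sets $K(t')$ with $t'\in\D$, $t'<t$. Therefore $\gamma_*\le\gamma(t)$ on $K(t)$ for every $t$, that is, $\gamma_*=\gnuc$. This proves \eqref{nuc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}(i)]
Condition (H) holds by Remark \ref{rem:H}(i). All vectors $g(s)$, $s>0$, are positive multiples of $\bar g(\gnuc)$. By \eqref{nuc} and homogeneity, $\theta\cdot g(s)=\ghom(s)$ on $K$ for all $s$. The conditions of Definition \ref{def:eff} then say that $(u,\gamma)$ is a quasistatic evolution for $\Ehom$.
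\end{proof}

\subsection{Local structure of the microscopic crack}\label{sub:local}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Let $\delta_i(x)$ be the density of the measure $\delta_i$ with respect to $\HH\res K$, and let $\delta(x):=\sum_i\delta_i(x)$. By \eqref{small}, along a subsequence of partitions we have $\delta(x)\to0$ for $\HH$-a.e.\ $x\in K$. The monotonicity used in Step 2 of Subsection \ref{sub:comp} shows that, for $\HH$-a.e.\ $x$,
\begin{equation}\label{mono}
\theta_s\le\theta_t,\qquad\pi_{s,x}((y,R])\le\pi_{t,x}((y,R])\qquad\text{for all }s\le t\text{ in }\D\text{ and all }y\in[0,R].
\end{equation}
We fix a point $x$ with $\gamma(T,x)>0$ at which these facts hold, as well as Proposition \ref{prop:dist} for all times in $\D$, the inequalities \eqref{gamma} and $\gamma(s)\le\gamma(t)$ for such times, and the identities between densities which follow from \eqref{initial} and \eqref{defect}. Only countably many null sets are excluded.

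We omit $x$, and for a given partition we write $\gamma_i,\theta_i,\psi_i,\pi_i$ for the values at $t_i$. Let $p$ be the first index with $\gamma_p>0$, and set $\gamma_{-1}:=0$. For $i\ge p$ we define
\[
\alpha:=g(\gamma_p),\qquad X_i:=\alpha\cdot\theta_i-\varphi(\alpha),\qquad\Delta_i:=\Phi(\gamma_i)-\Phi(\gamma_{i-1}).
\]
Thus the excess is always measured with the weights of the first positive opening. It is nonnegative and nondecreasing in $i$, and $\sum_i\Delta_i\le\Phi(R)$. Below, constants depend only on $g$ and $R$. By \eqref{mono} and Proposition \ref{prop:dist}(iii),
\begin{equation}\label{excess}
|\theta_i-\theta_p|_1\le C(X_i-X_p),\qquad|\pi_i([0,\gamma_i))|_1\le CX_i .
\end{equation}

\emph{Step 1: Nucleation.}
We have $[u(t_l)]=0$ for $l<p$, and $b_t\le\ghom$. Hence \eqref{initial} and \eqref{defect} give
\begin{equation}\label{start}
\psi_p\le\varphi(\alpha)+\sum\nolimits_{l\le p}\delta_l .
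\end{equation}
By Proposition \ref{prop:dist}(ii), it follows that $X_p\le\delta/\kappa_0$.

\emph{Step 2: Upper bound for the dissipation.}
Let $l>p$. We use \eqref{defect}, Proposition \ref{prop:dist}(iv), \eqref{excess}, and $g_j'\le\Phi'$ to get
\[
\psi_l-\psi_{l-1}\le b_{t_{l-1}}(\gamma_l)+\delta_l\le\theta_p\cdot\big(g(\gamma_l)-g(\gamma_{l-1})\big)+CX_{l-1}\Delta_l+\delta_l .
\]
We add these inequalities to \eqref{start}. Since $\varphi(\alpha)\le\theta_p\cdot g(\gamma_p)$, we obtain
\begin{equation}\label{up}
\psi_i\le\theta_p\cdot g(\gamma_i)+C\sum_{l=p+1}^iX_{l-1}\Delta_l+\delta\qquad\text{for }i\ge p .
\end{equation}
In the next two steps we prove that, for sufficiently fine partitions,
\begin{equation}\label{goal}
X_N\le C\delta .
\end{equation}

\emph{Step 3: Proof of \eqref{goal} under {\rm(H)}.}
By continuity, the two sides of (H) differ by at least some $\kappa>0$ independent of $s$. Let
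\[
\omega(y):=\int_0^y\max_j\frac{g_j'(\tau)}{\alpha_j}\dd\tau .
\]
This function is concave and nondecreasing. For every $j$ the function $\bar g_j-\alpha_j\omega$ is nonincreasing, and by (H) with $s=\gamma_p$ it is at least $\kappa\alpha_j$ on $[0,R]$. Hence
\[
\bar g(y)\ge\omega(y\wedge\gamma_i)\,\alpha+\xi\quad\text{for all }y\in[0,R],\qquad\text{where }\xi:=g(\gamma_i)-\omega(\gamma_i)\alpha\ge\kappa\alpha .
\]
We integrate with respect to $\pi_i$. Proposition \ref{prop:dist}(i) and $\theta_i\ge\theta_p$ give
\[
\psi_i\ge\omega(\gamma_i)\varphi(\alpha)+\theta_p\cdot\xi+\kappa\,\alpha\cdot(\theta_i-\theta_p)=\theta_p\cdot g(\gamma_i)-\omega(\gamma_i)X_p+\kappa(X_i-X_p).
\]
With \eqref{up} and Step 1, this yields $X_i\le C\delta+C\sum_{l=p+1}^iX_{l-1}\Delta_l$. The discrete Gronwall lemma gives $X_N\le C\delta\exp(C\Phi(R))$, which is \eqref{goal}.

\emph{Step 4: Proof of \eqref{goal} under {\rm(J)}.}
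For $p\le l\le i$ and $y\in(\gamma_{l-1},\gamma_l)$, we have by \eqref{mono}
\[
\pi_i((y,R])\ge\pi_l((y,R])\ge\theta_p-\pi_l([0,\gamma_l)).
\]
Using \eqref{excess} and $c\ge\kappa_0\alpha$, we deduce
\[
\psi_i=c\cdot\theta_i+\int_0^Rg'(y)\cdot\pi_i((y,R])\dd y\ge\theta_p\cdot g(\gamma_i)+\kappa_0(X_i-X_p)-C\sum_{l=p}^iX_l\Delta_l .
\]
With \eqref{up} and Step 1, we find a constant $C_0$ such that
\[
X_i\le C_0\delta+C_0\sum_{l=p+1}^iX_l\Delta_l .
\]
We define $\bar s$ by $C_0\Phi(2\bar s)=\frac12$. By (J), if the partition is fine enough (depending on $x$), then $\gamma_l-\gamma_{l-1}\le2\bar s$ for all $l>p$. Since $\Phi$ is subadditive, $C_0\Delta_l\le\frac12$ for these $l$. The term with $l=i$ can thus be absorbed on the left, and the discrete Gronwall lemma gives \eqref{goal}.

\emph{Step 5: Conclusion.}
As the partition is refined, $\gamma_p\to\gamma_*$ and $X_N\to0$. Since $\theta_N=\theta$, this shows $\theta\cdot\bar g(\gamma_*)=\varphi(\bar g(\gamma_*))$. Every $t\in\D$ with $\gamma(t)>0$ is eventually a node $t_i$ with $i\ge p$, so $\theta_t=\theta$ by \eqref{excess}. In particular, $\theta_p=\theta$ for every partition. Proposition \ref{prop:dist}(iii) with the weights $\bar g(\gamma_*)$ gives $\pi_t([0,\gamma(t)))=0$, and therefore $\psi_t\ge\theta\cdot g(\gamma(t))$. The opposite inequality follows from \eqref{up}.
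\end{proof}

\section{Failure of commutation}\label{sec:lam}

In this section we prove Theorem \ref{thm:iff}(ii). Given $e\in\Sd$ and $\varepsilon_n\to0$, let $a_n^1(x)=1$ if the fractional part of $x\cdot e/\varepsilon_n$ is less than $\frac12$, let $a_n^1(x)=0$ otherwise, and let $a_n^2=1-a_n^1$. For this laminate,
\begin{equation}\label{laminate}
\varphi(\alpha,\nu)=\min_{\tau\in\R}\ \tfrac12\big(\alpha_1|\nu+\tau e|+\alpha_2|\nu-\tau e|\big),
\end{equation}
see Appendices \ref{app:per} and \ref{app:lam}. We call $\nu$ \emph{oblique} if $0<|\nu\cdot e|<1$. An oblique crack is refracted by the layers, and the angles of refraction determine the ratio of the weights.

\begin{lemma}\label{lem:snell}
Let $\nu$ be oblique, and let $\theta$ satisfy $\tilde\alpha\cdot\theta\ge\varphi(\tilde\alpha,\nu)$ for all $\tilde\alpha\in(0,\infty)^2$. If equality holds for $\alpha$ and for $\alpha'$, then $\alpha$ and $\alpha'$ are proportional.
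\end{lemma}

\begin{proof}
As $\nu$ is not parallel to $e$, the function in \eqref{laminate} is strictly convex in $\tau$, and the minimizer $\tau(\alpha)$ is unique. Thus $\varphi(\cdot,\nu)$ is differentiable, and equality at $\alpha$ implies
\[
\theta=\nabla_\alpha\varphi(\alpha,\nu)=\tfrac12\big(|\nu+\tau(\alpha)e|,|\nu-\tau(\alpha)e|\big).
\]
Hence $\theta_1^2-\theta_2^2=\tau(\alpha)\,\nu\cdot e$, so that $\tau(\alpha)=\tau(\alpha')=:\tau$. Both $\alpha$ and $\alpha'$ satisfy the optimality condition
\[
\alpha_1\frac{\nu\cdot e+\tau}{|\nu+\tau e|}=\alpha_2\frac{\nu\cdot e-\tau}{|\nu-\tau e|},
\]
which is a nontrivial linear relation because $\nu\cdot e\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}(ii)]
We consider a thin and stiff bar, in which an oblique crack forms at time $0$ and is then forced to open further.

\emph{Step 1: Choice of the data.}
The ratio $\rho:=g_2/g_1$ is locally Lipschitz and not constant on $(0,\infty)$. We fix $s_0>0$ with $\rho'(s_0)\ne0$. Let $e=(\sin\vartheta,\cos\vartheta,0,\dots,0)$, with $\vartheta\in(0,\frac\pi2)$ so small that $\min_jg_j(s_0)/\sin\vartheta>\frac12|g(s_0)|_1$. For $s>0$ we set
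\[
G(s):=\min_{\nu_1\ne0}\frac{\ghom(s,\nu)}{|\nu_1|},
\]
and we let $G^\circ(s)$ be the same minimum over the normals which are not oblique. By \eqref{laminate},
\[
G(s_0)\le\tfrac12|g(s_0)|_1<\min\Big\{\frac{\min_jg_j(s_0)}{\sin\vartheta},\frac{|g(s_0)|_1}{2\cos\vartheta}\Big\}=G^\circ(s_0).
\]
Both functions are nondecreasing. Moreover, $G$ is concave with $G(0^+)\ge\min_jc_j$, so that
\begin{equation}\label{subadd}
G(s)+G(s')\ge G(s+s')+\min\nolimits_jc_j\quad\text{for }s,s'>0 .
\end{equation}
We choose $\kappa>0$ with $(1+\kappa)G(s_0)\le\min\{G^\circ(s_0),G(s_0)+\min_jc_j\}$. Then we choose $T>0$ such that $\exp(2T/s_0)<1+\kappa$ and $\rho(s_0+T)\ne\rho(s_0)$, and finally $0<h<\min\{T,s_0\}$ such that
\begin{equation}\label{disjoint}
\rho([s_0-h,s_0+h])\cap\rho([s_0+T-h,s_0+T])=\emptyset .
\end{equation}

Let $\Sigma=(0,\ell)^{d-1}$, $\Omega=(0,1)\times\Sigma$, and $\Omega'=(-1,2)\times\Sigma$. Here $\ell$ is so small that some hyperplane whose normal attains $G(s_0)$ meets $\R\times\overline\Sigma$ only in $\{0<x_1<1\}$. We take $A_n=k\,\mathrm{Id}$ on $\Omega$, with $k$ to be chosen, and
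\[
w(t,x):=(s_0+t)\big((x_1\vee0)\wedge1-\tfrac12\big),\qquad\text{so that }R=s_0+T .
\]
Let $(u,\gamma)$ be a limit evolution. We use the notation of Subsection \ref{sub:comp}.

\emph{Step 2: Energy bound.}
Using in \eqref{initial} the function with values $\pm s_0/2$ on the two sides of the hyperplane, we get $E(0)\le G(s_0)|\Sigma|$. For $\eta>0$ we test \eqref{stabn} with $u_n(t)+\eta(u_n(t)-w(t))$. By concavity, $g((1+\eta)s)\le(1+\eta)g(s)$, and hence
\[
0\le2\eta\,\langle u_n(t),u_n(t)-w(t)\rangle_n+C\eta^2+\eta\int_{K_n(t)}a_n\cdot g(\gamma_n(t))\dH+r_n .
\]
Letting $n\to\infty$ and then $\eta\to0$, we find $2\langle u(t),w(t)\rangle\le2E(t)$. Since $w=(s_0+t)\dot w$, \eqref{balance} gives $E'\le2E/s_0$. Therefore
\begin{equation}\label{Ebound}
E(t)\le\exp(2T/s_0)\,G(s_0)|\Sigma|\quad\text{for }t\in[0,T].
\end{equation}

\emph{Step 3: Slicing.}
For $y\in\Sigma$ let $K_y:=K\cap(\R\times\{y\})$. For a.e.\ $y$ this set is finite and $\nu_1\ne0$ on it. By the area formula and \eqref{lower},
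\begin{equation}\label{slice}
\int_\Sigma I(y)\dd y\le E(T),\qquad\text{where }I(y):=\sum_{x\in K_y}\frac{\ghom(\gamma(T,x),\nu(x))}{|\nu_1(x)|} .
\end{equation}
Let $\Sigma_1$ be the set of $y$ such that $|\int_0^1\partial_1u(t)(x_1,y)\dd x_1|\le h$ for $t=0$ and $t=T$. By Chebyshev's inequality, $|\Sigma\setminus\Sigma_1|\le(E(0)+E(T))/(kh^2)$. The bound \eqref{Ebound} does not depend on $k$, so we can fix $k$, independently of the limit evolution, such that
\begin{equation}\label{most}
(1+\kappa)|\Sigma_1|>\exp(2T/s_0)|\Sigma| .
\end{equation}
For a.e.\ $y\in\Sigma_1$ and for $t\in\{0,T\}$, the jumps of $u(t)$ on $K_y$ add up to $s_0+t$, with an error of at most $h$ (see \cite[Theorem 3.108]{AFP}). In particular, $\sum_{x\in K_y}\gamma(T,x)\ge s_0$. If $K_y$ has two or more points, or if it consists of one point where $\nu$ is not oblique, then $I(y)\ge(1+\kappa)G(s_0)$, by \eqref{subadd} and the choice of $\kappa$. By \eqref{Ebound}--\eqref{most}, this cannot happen for a.e.\ $y\in\Sigma_1$. Hence, for $y$ in a subset of $\Sigma_1$ of positive measure, $K_y$ is a single point with oblique normal. These points form a set $Z\subset K$ with $\HH(Z)>0$, and
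\begin{equation}\label{Z}
\gamma(0)\in[s_0-h,s_0+h],\qquad\gamma(T)\in[s_0+T-h,s_0+T]\qquad\text{on }Z .
\end{equation}

\emph{Step 4: Excess dissipation.}
We claim that $\psi_T>\ghom(\gamma(T))$ on $Z$. Suppose that equality holds at a point of $Z$ outside the exceptional null sets, and let $\alpha:=g(\gamma(0))$ and $\alpha':=g(\gamma(T))$. By Proposition \ref{prop:dist}(ii), $\alpha'\cdot\theta_T=\varphi(\alpha')$. By the same item and \eqref{initial}, $\alpha\cdot\theta_0=\varphi(\alpha)$. Since $\theta_0\le\theta_T$, Proposition \ref{prop:dist}(i) gives
\[
\varphi(\alpha')\le\alpha'\cdot\theta_0\le\alpha'\cdot\theta_T=\varphi(\alpha').
\]
By Lemma \ref{lem:snell}, applied to $\theta_0$, the vectors $\alpha$ and $\alpha'$ are proportional. This contradicts \eqref{disjoint} and \eqref{Z}, and the claim is proved. Thus $E(T)>\Ehom(u(T),\gamma(T))$, which is \eqref{strict}.

\emph{Step 5: No other memory is possible.}
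Suppose that $(u,\gamma')$ is a quasistatic evolution for $\Ehom$. Then $\gamma'(t)\ge\gamma(t)$ for all $t$. We test its stability at time $t_{i-1}$ with the truncation of the function $v_i$ from \eqref{sumdefect} and obtain
\[
F(u(t_{i-1}))\le F(v_i)+\int_K\big(\ghom(\gamma(t_i))-\ghom(\gamma(t_{i-1}))\big)\dH .
\]
Summing over $i$ and using \eqref{riemann}, we get the opposite of \eqref{strict}. This contradiction concludes the proof.
\end{proof}

\appendix
\section{Time discretization and cell formulas}\label{sec:app}

\subsection{Existence of $r$-evolutions}\label{app:discrete}
Let $h\in(0,1)$, and let $0=t_0<\dots<t_N=T$ satisfy $\int_{t_{i-1}}^{t_i}\|\nabla\dot w\|_2\dd\tau\le h$. Set $\gamma^{-1}:=0$. Inductively, let $u^i$ minimize $v\mapsto\E_n(v,\gamma^{i-1}\vee|[v]|)$ on $V(t_i)$ up to an error $h/(N+1)$, and set $\gamma^i:=\gamma^{i-1}\vee|[u^i]|$. Then $(u^i,\gamma^i)$ satisfies \eqref{stabn} at time $t_i$ with error $h$, and $F_n(u^i)\le C$. For $t\in[t_i,t_{i+1})$, and for $t=T$ if $i=N$, we define
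\[
\tilde u(t):=u^i+w(t)-w(t_i),\qquad\gamma(t):=\gamma^i .
\]
This pair satisfies \eqref{stabn} with error $Ch$. Between the nodes, the derivative of its energy is $2\langle\tilde u,\dot w\rangle_n$. At each node the energy increases by at most $h/(N+1)$. So (d) holds with error $h$.

Let $u(t)$ be the truncation of $\tilde u(t)$ at $\pm M$. Using it as a competitor for $\tilde u(t)$, we find $F_n(\tilde u(t)-u(t))=F_n(\tilde u(t))-F_n(u(t))\le Ch$. Hence $(u,\gamma)$ is a $C\sqrt h$-evolution, with $C$ independent of $n$.

\subsection{Periodic and random media}\label{app:per}
Let $A_n(x)=A^0(x/\varepsilon_n)$ on $\Omega$ and $a_n(x,\nu)=a^0(x/\varepsilon_n,\nu)$ on $\Omega_*$, where $\varepsilon_n\to0$ and $(A^0,a^0)$ is periodic, or stationary and ergodic. Then $A|_\Omega$ is the classical homogenized matrix. We apply \cite[Theorem 3.12]{CDSZ2} for rational $\alpha$ and use the continuity in $\alpha$. It follows that, almost surely, the cell problems for $\alpha\cdot a^0(\cdot/\varepsilon_n,\cdot)$ converge to a deterministic limit $\varphi^0(\alpha,\nu)$ which does not depend on $x$ or $\varrho$. Thus $\varphi=\varphi^0$ in $\Omega$.

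The same identity holds $\HH$-a.e.\ on $\partial\Omega\cap\Omega'$, with $\nu$ the normal to $\partial\Omega$. Indeed, $\varphi\ge\varphi^0$ because the extension of $a_n$ dominates $a^0(\cdot/\varepsilon_n,\cdot)$. Conversely, let $O\subset\Omega'$ be a cylinder in which $\Omega$ is a Lipschitz subgraph. Translating the graph slightly into $\Omega$, and using the lower semicontinuity of the $\Gamma$-limit with density $\varphi(\alpha)$, we obtain $\int_{\partial\Omega\cap O}\varphi(\alpha)\dH\le\int_{\partial\Omega\cap O}\varphi^0(\alpha)\dH$.

\subsection{The laminate}\label{app:lam}
Formula \eqref{laminate} is the usual lamination formula, and we recall its proof. Let $\tau$ be a minimizer and let $\varphi^*$ be the minimal value. Let $\zeta$ be $1$-periodic, with $\zeta'=1$ on $(0,\frac12)$ and $\zeta'=-1$ on $(\frac12,1)$. The function $f(y)=\nu\cdot y+\tau\zeta(e\cdot y)$ has gradient $\nu\pm\tau e$ in the two phases. By the coarea formula, for some $s\in(0,N)$ the set $\{f>s\}$ has weighted perimeter at most $(\varphi^*+o(1))\varrho^{d-1}$ in $Q^\nu_\varrho(0)$, where first $\varrho\to\infty$ and then $N\to\infty$. Matching the boundary condition costs $O(N\varrho^{d-2})$. Thus $\varphi^0\le\varphi^*$.

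For the lower bound we use a field $\sigma$ which is constant in each phase. If $\nu\ne\pm e$, we let
\[
\sigma=\alpha_1\frac{\nu+\tau e}{|\nu+\tau e|}\ \text{ in the first phase},\qquad\sigma=\alpha_2\frac{\nu-\tau e}{|\nu-\tau e|}\ \text{ in the second phase}.
\]
If $\nu=\pm e$, we let $\sigma=(\alpha_1\wedge\alpha_2)\nu$. By the optimality of $\tau$, the component $\sigma\cdot e$ is constant. Hence $\operatorname{div}\sigma=0$, and the mean of $\sigma\cdot\nu$ is $\varphi^*$. Moreover, $|\sigma|\le\alpha_j$ in the $j$-th phase and $|\sigma\cdot e|\le\alpha_1\wedge\alpha_2$. Applying the divergence theorem to mollifications of $\sigma$, we see that the weighted perimeter of any competitor is at least the flux of $\sigma$ through $Q^\nu_\varrho(0)\cap\nu^\perp$. This flux is $(\varphi^*+o(1))\varrho^{d-1}$, and so $\varphi^0\ge\varphi^*$.

\end{document}
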